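\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,tikz}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\TRAT}{TRAT}
\DeclareMathOperator{\Left}{Left}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\live}{live}

\title{A short proof of the toric tableaux formula\\ for the two-species TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Mandelshtam expressed the stationary distribution of the two-species TASEP on a ring, with three arbitrary hopping rates, as a sum over toric rhombic alternative tableaux. We give a short proof from first principles. Three deletion rules define a polynomial for each cyclic word. A telescoping sum shows that these polynomials are stationary weights, Pascal's rule normalizes them in the homogeneous case, and moving a path once around the torus expands them into tableaux. The argument treats all tilings and all particle numbers at once, and uses no matrices, multiline queues, or flips.
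\end{abstract}

\section{Introduction}

Stationary probabilities of exclusion processes can often be computed by counting tableaux. For the two-species totally asymmetric simple exclusion process (2-TASEP) on a ring, Mandelshtam \cite{Man} found such a formula in terms of \emph{toric rhombic alternative tableaux} (TRAT). Her main theorem \cite[Theorem 2.5]{Man} gives the exact probabilities when all rates are equal, and \cite[Corollary 4.6]{Man} extends the formula to three independent rates. We prove both statements by one elementary argument.

There are three routes to the formula in \cite{Man}. The first compares tableaux with traces of infinite matrices by cutting strips out of a special tiling, and then applies the Matrix Ansatz \cite{DEHP,DJLS}. It takes the normalizing constant from the enumeration of multiline queues, and it needs separate arguments for words with no 1 and for the corner formed by the two ends of the word. The second is a bijection with multiline queues, followed by the theorem of Ferrari and Martin \cite{FM} (see also Angel \cite{Ang}) or, for unequal rates, by the Matrix Ansatz again. The third constructs a Markov chain on the tableaux and checks its balance equations in eight cases. All three depend on the flips of rhombic tilings studied in \cite{MV}. The later formula of Corteel, Mandelshtam, and Williams \cite{CMW} for the partially asymmetric process uses different tableaux, and is also proved with infinite matrices.

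Our proof reverses the usual order. We do not show that the tableaux satisfy a recurrence. We define a rotation-invariant function $W$ by the recurrence, and observe that any tiling of the torus just prescribes an order in which to evaluate $W$, with one term for each tableau. No tiling is ever modified or compared with another, and the exceptional cases disappear. The normalizing constant comes from the same recurrence, which sums to Pascal's rule.

Several ingredients are classical, although we prove everything that we use. The deletion rules are a rescaling of the quadratic relations of \cite{DEHP,DJLS}, and the telescoping sum in Lemma \ref{lem_stat} is the cancellation behind the Matrix Ansatz; see the survey \cite{BE}. Lemma \ref{lem_W} is a diamond lemma argument, of the kind that Isaev, Pyatov, and Rittenberg \cite{IPR} applied to such relations. Reading a rhombic tiling as a sequence of adjacent transpositions (Lemma \ref{lem_sweep}) goes back to Elnitsky \cite{Eln}. Reading a tableau as the record of a rewriting process is Viennot's cellular Ansatz \cite{Vie}, whose identity letters correspond to our dead letters. Our contribution is to carry out this rewriting on cyclic words around an arbitrarily tiled torus (Proposition \ref{prop_sweep}), and to obtain the known normalization directly from the rules (Lemma \ref{lem_pascal}).

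Section \ref{sec_def} recalls the process and the tableaux, and states the theorem. In Section \ref{sec_W} we construct $W$, show that it is stationary, and compute its sum. In Section \ref{sec_sweep} we expand $W$ into tableaux, which finishes the proof.

\section{The 2-TASEP and toric tableaux}\label{sec_def}

\subsection{The process}

A word $X=X_1\ldots X_n$ in the letters $0,1,2$ has \emph{size} $(k,r,\ell)$ if it contains $k$ 2's, $r$ 1's, and $\ell$ 0's. Indices are read modulo $n$. A \emph{corner} of $X$ is a pair of sites $(i,i+1)$ with $X_i>X_{i+1}$. Every nonconstant word has a corner.

Fix $t,d,e>0$. The \emph{2-TASEP} is the Markov chain on words of size $(k,r,\ell)$ in which the two letters at a corner are exchanged at the rates
\[
20\xrightarrow{\ t\ }02,\qquad 21\xrightarrow{\ d\ }12,\qquad 10\xrightarrow{\ e\ }01 .
\]
We write $\pi(X)$ for the stationary probability of the word $X$. In \cite{Man}, rotations of a word are regarded as a single state. If $X$ has $o(X)$ distinct rotations, that state has probability $\Pr(X)=o(X)\pi(X)$.

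\subsection{The tableaux}

The definitions in this subsection are those of \cite{Man}. Assign to the letters $2,1,0$ the steps
\[
u_2=(0,-1),\qquad u_1=(-1,-1),\qquad u_0=(-1,0).
\]
A word $X$ of size $(k,r,\ell)$ then spells a path $P(X)$ from $(\ell+r,k+r)$ to $(0,0)$. This path lies in the hexagon with northwest boundary $P(0^\ell1^r2^k)$ and southeast boundary $P(2^k1^r0^\ell)$. For $a>b$, an \emph{$ab$-tile} is a lattice parallelogram whose southeast side spells $ab$ and whose northwest side spells $ba$.

\begin{defn}\label{def_diagram}
If $r>0$, rotate $X$ so that $X_1=1$. Let $\mathcal T$ be any tiling of the two regions into which $P(X)$ cuts the hexagon. Glue the $k$ vertical edges on the left of the hexagon to those on the right, and the $\ell$ horizontal edges on top to those on the bottom, preserving their order. The result is a \emph{tiled toric diagram} of type $X$.
\end{defn}

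From each vertical edge of $P(X)$, a \emph{west-strip} of tiles runs to the left, passing through vertical edges, until it returns to $P(X)$. From each horizontal edge of $P(X)$, a \emph{north-strip} runs upward through horizontal edges in the same way.

\begin{defn}\label{def_trat}
A \emph{left-arrow} may be placed in a 20-tile or a 21-tile, and \emph{points at} all later tiles of its west-strip. An \emph{up-arrow} may be placed in a 20-tile or a 10-tile, and points at all later tiles of its north-strip. A \emph{TRAT} is a filling in which each tile that is pointed at is empty, and each other tile holds one arrow. Let $\TRAT_{\mathcal T}(X)$ be the set of these fillings.
\end{defn}

\begin{defn}
Let $\Left(R)$ and $\Up(R)$ count the left-arrows and the up-arrows in the 20-tiles of a TRAT $R$. The \emph{weight} of $R$ is
\[
\wt(R)=d^{\Left(R)}e^{\Up(R)}t^{k+\ell-\Left(R)-\Up(R)}.
\]
\end{defn}

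We can now state the theorem.

\begin{thm}[Mandelshtam \cite{Man}]\label{thm_main}
Let $X$ have size $(k,r,\ell)$, with $n=k+r+\ell$. For every tiling $\mathcal T$,
\[
\Pr(X)=\frac{o(X)}{Z_{k,r,\ell}}\sum_{R\in\TRAT_{\mathcal T}(X)}\wt(R),
\]
where $Z_{k,r,\ell}$ depends only on the size and the rates. When $t=d=e=1$,
\[
\Pr(X)=\frac{o(X)}{\binom nk\binom n\ell}\,|\TRAT_{\mathcal T}(X)|.
\]
\end{thm}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,4}{
\begin{scope}[xshift=\s cm]
\draw (2,2)--(2,1)--(1,0)--(0,0)--(0,1)--(1,2)--cycle;
\draw (0,1)--(1,1);
\draw[ultra thick,blue] (2,2)--(1,1)--(1,0)--(0,0);
\end{scope}}
\node at (0.5,0.5) {$\leftarrow$};
\node at (1,1.5) {$\uparrow$};
\node at (1,-0.4) {$dt$};
\node at (4.5,0.5) {$\uparrow$};
\node at (5.5,1) {$\leftarrow$};
\node at (5,-0.4) {$et$};
\end{tikzpicture}
\caption{The two TRAT of type $120$ and their weights. The path $P(120)$ is bold.}\label{fig_120}
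\end{figure}

\begin{example}
Up to rotation, the words of size $(1,1,1)$ are $120$ and $102$. The first has the two tableaux of Figure \ref{fig_120}, and the second has one tableau, of weight $t^2$. Hence $\Pr(120)=\frac{d+e}{d+e+t}$. At unit rates this is $\frac{3}{3\cdot3}\cdot2$.
\end{example}

\section{Weights of cyclic words}\label{sec_W}

\subsection{Deletion rules}

\begin{lemma}\label{lem_W}
There is a positive, rotation-invariant function $W$ on nonempty words such that $W(1^n)=1$, $W(0^n)=W(2^n)=t^n$, and, for every possibly empty word $U$,
\begin{equation}\label{rules}
\begin{aligned}
W(20U)&=d\,W(0U)+e\,W(2U),\\
W(21U)&=t\,W(1U),\\
W(10U)&=t\,W(1U).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We define $W$ by induction on the length. Each corner of a nonconstant word $X$, once rotated to the front, proposes a positive value for $W(X)$ through \eqref{rules}. It suffices to show that any two corners propose the same value.

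If they are disjoint, each remains a corner when a letter of the other is deleted. By induction we may expand each proposal at the remaining corner, and the two resulting sums have the same terms. If they overlap, $X$ is a rotation of a word $210U$. The proposals are then $tW(10U)$ and $tW(21U)$, and both equal $t^2W(1U)$.
\end{proof}

\subsection{Stationarity}

\begin{lemma}\label{lem_stat}
The stationary distribution of the 2-TASEP is $\pi(X)=W(X)/Z_{k,r,\ell}$, where $Z_{k,r,\ell}$ is the sum of $W$ over all words of size $(k,r,\ell)$.
\end{lemma}

\begin{proof}
Let $\rho_{ab}$ be the rate of $ab\to ba$, so that $\rho_{ab}=0$ for $a\le b$. Put $c_2=td$, $c_1=0$, and $c_0=-te$. Then
\begin{equation}\label{flux}
\rho_{ab}W(abU)-\rho_{ba}W(baU)=c_aW(bU)-c_bW(aU).
\end{equation}
Indeed, for $a>b$ this is \eqref{rules} multiplied by $\rho_{ab}$, and both sides are antisymmetric in $a,b$.

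We may assume $n\geq2$. Let $X^{(i)}$ be $X$ with its $i$th letter deleted. By \eqref{flux}, the flow of the measure $W$ out of $X$ minus the flow into $X$ is
\[
\sum_{i\in\mathbb Z/n\mathbb Z}\Big(c_{X_i}W(X^{(i)})-c_{X_{i+1}}W(X^{(i+1)})\Big)=0.
\]
So $W$ is stationary. Since it is positive, no state is transient, and every transition can be undone by a sequence of transitions. All adjacent exchanges are therefore achievable, so the chain is irreducible and its stationary distribution is unique.
\end{proof}

\subsection{The homogeneous partition function}

\begin{lemma}\label{lem_pascal}
Let $t=d=e=1$. Fix a set $S$ of $k$ sites, and let $0\le\ell\le n-k$. The sum of $W$ over the words of length $n$ that have $\ell$ 0's and have their 2's exactly on $S$ is $\binom n\ell$. Consequently $Z_{k,r,\ell}=\binom nk\binom n\ell$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $k=0$ or $\ell=0$, there are $\binom n\ell$ such words, and each has $W=1$ because the first rule of \eqref{rules} never applies. Otherwise, rotate so that the first site is in $S$ and the second is not. The words have the form $20U$ or $21U$, and
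\[
W(20U)=W(0U)+W(2U),\qquad W(21U)=W(1U).
\]
The words $0U$ and $1U$ that occur here are, together, all words of length $n-1$ with $\ell$ 0's and a prescribed set of 2's. The words $2U$ are all words of length $n-1$ with $\ell-1$ 0's and a prescribed set of 2's. The sum is therefore $\binom{n-1}{\ell}+\binom{n-1}{\ell-1}=\binom n\ell$.
\end{proof}

\section{Sweeping the toric diagram}\label{sec_sweep}

It remains to identify $W(X)$ with the sum over tableaux. We need one standard fact about tilings \cite{Eln}, whose proof we include.

\begin{lemma}\label{lem_sweep}
Let $P$ and $Q$ be paths with the same endpoints, with $Q$ weakly northwest of $P$, and let the region between them be tiled. Then $P$ can be moved to $Q$ one tile at a time, each move replacing the southeast side $ab$ of a tile by its northwest side $ba$.
\end{lemma}

\begin{proof}
By induction on the number of tiles, it suffices to find a tile whose southeast side lies on $P$. Start at any tile. As long as one of its two southeast edges is not on $P$, step across that edge to the neighboring tile. The value of $x-y$ at the center of the tile strictly increases, except in a step by $u_1$ between two 10-tiles or a step by $-u_1$ between two 21-tiles, where it is constant. Steps of these two kinds cannot follow one another, so the walk never revisits a tile, and it must stop.
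\end{proof}

\begin{prop}\label{prop_sweep}
For every tiled toric diagram of type $X$,
\[
W(X)=\sum_{R\in\TRAT_{\mathcal T}(X)}\wt(R).
\]
\end{prop}

\begin{proof}
Using Lemma \ref{lem_sweep} twice, move the path from $P(X)$ to the northwest boundary, jump to the southeast boundary, and move on to $P(X)$:
\[
X\longrightarrow\cdots\longrightarrow 0^\ell1^r2^k\ \rightsquigarrow\ 2^k1^r0^\ell\longrightarrow\cdots\longrightarrow X .
\]
Each tile is crossed once, and crossing it exchanges two adjacent letters. We follow the individual letters, keeping equal letters in their order at the jump. Each 2 then travels along its west-strip, and each 0 along its north-strip. Any two unequal letters are exchanged at some tile: before the jump if the larger one comes first in $X$, and after the jump otherwise.

Fill the tiles as they are crossed. An arrow points only at tiles crossed later, so the rule of Definition \ref{def_trat} can be enforced one tile at a time. Say that a left-arrow \emph{kills} the 2 of its tile, and an up-arrow kills the 0 of its tile. Thus a tile is pointed at exactly when one of its two letters is already dead. Give a left-arrow in a 20-tile the factor $d$, an up-arrow in a 20-tile the factor $e$, and any other arrow the factor $t$.

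For a legal filling $F$ of the tiles crossed so far, let $m(F)$ be the product of its factors, and let $\live(F)$ be the word of living letters along the current path. We claim that
\begin{equation}\label{invariant}
\sum_F m(F)\,W(\live(F))
\end{equation}
keeps its initial value $W(X)$. Fix $F$ and consider the next move.

\emph{Case 1: crossing a tile with a dead letter.} The tile must be empty, and neither $m(F)$ nor $\live(F)$ changes.

\emph{Case 2: crossing a tile with two living letters.} These letters form a corner of $\live(F)$, and the tile must hold an arrow. The permitted arrows, with their factors and the letters they kill, are exactly the terms of the rule \eqref{rules} for that corner.

\emph{Case 3: the jump.} If $r>0$, every 0 has been exchanged with the letter $X_1=1$, and so is dead. The living word changes from $1^r2^j$ to $2^j1^r$ for some $j$. If $r=0$, it changes from $0^i2^j$ to $2^j0^i$ for some $i,j$. Either change is a rotation, which preserves $W$.

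This proves the claim. At the end of the sweep, $F$ ranges over $\TRAT_{\mathcal T}(X)$. Any two unequal letters have met in a tile, which at most one of them left alive, so $\live(F)$ is constant. If $F$ has $s$ arrows, then $k+\ell-s$ of the 0's and 2's are alive, and hence
\[
m(F)\,W(\live(F))=d^{\Left(F)}e^{\Up(F)}t^{s-\Left(F)-\Up(F)}\cdot t^{k+\ell-s}=\wt(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_stat} and Proposition \ref{prop_sweep} give the first formula. When $t=d=e=1$, every tableau has weight 1, and Lemma \ref{lem_pascal} gives the second.
\end{proof}

\begin{example}
For the diagram of Figure \ref{fig_120}, the sweep is $120\to102\to012\rightsquigarrow210\to120$. The successive forms of \eqref{invariant} are
\begin{align*}
W(120)&=dW(10)+eW(12)=dtW(1)+eW(12)\\
&=dtW(1)+eW(21)=dtW(1)+etW(1).
\end{align*}
The last two terms are the weights of the two tableaux.
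\end{example}

\section{Concluding remarks}

Two facts that are inputs in \cite{Man} are consequences here. The sum over tableaux is independent of the tiling, because it equals $W(X)$. A word with no 1 has $\binom n\ell$ tableaux, because the sum in Lemma \ref{lem_pascal} has a single term when $r=0$. The bijections with multiline queues, the Markov chains on tableaux, and the open boundary results of \cite{Man} are further results of that paper, which we neither use nor reprove.

Total asymmetry enters through Lemma \ref{lem_W}: every rule shortens the word. For the partially asymmetric process, the relation for $abU$ also involves $baU$, so rewriting on a ring need not terminate. It would be interesting to know whether a sweep that circles the diagram repeatedly gives a comparably short proof of the formula in \cite{CMW}.

\end{document}
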